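\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fW}{\mathfrak{W}}
\DeclareMathOperator{\dist}{dist}

\title{Two-weight inequalities in polynomially bounded o-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

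\begin{document}
\maketitle

\begin{abstract}
We solve the two-weight problem for the Riesz transform, in every dimension and for every $1<p<\infty$, for semialgebraic weights and, more generally, for weights definable in a polynomially bounded o-minimal structure. The norm inequality holds if and only if the $A_p$ condition and the two testing conditions hold, and it then holds for all Calder\'on--Zygmund operators. For the weak type inequality, only the target weight has to be definable. We also show that the three Muckenhoupt--Wheeden conjectures, which are false in general, are true when the target weight is definable. No doubling, energy or bump condition is assumed, and all constants are uniform in definable families.
\end{abstract}

The subject of this paper is the inequality
\begin{equation}\label{eq.main}\tag{$*$}
\|R(f\sigma)\|_{L^p(w)}\le C\|f\|_{L^p(\sigma)},
\qquad
Rf(x)=\mathrm{p.v.}\int_{\R^n}\frac{x-y}{|x-y|^{n+1}}\,f(y)\,dy,
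\end{equation}
where $\sigma$ and $w$ are non-negative locally integrable functions. The two-weight problem asks for which pairs $(\sigma,w)$ it holds. Nazarov, Treil and Volberg proposed that a condition of Muckenhoupt type, together with \eqref{eq.main} and its dual for indicator functions of cubes, should be enough; see \cite{Vo}. We prove this for definable weights. The following is a short form of the main result.

\begin{theo}[Two-weight problem]\label{main}
Let $n\ge1$ and $1<p<\infty$, and let $\sigma,w$ be weights on $\R^n$ that are definable in a polynomially bounded o-minimal structure, for instance semialgebraic. The following are equivalent.
\begin{enumerate}
\item The inequality \eqref{eq.main} holds.
\item The pair satisfies the $A_p$ condition, and for all cubes $Q$,
\[
\int_Q|R(\sigma\1_Q)|^p\,w\le C\sigma(Q),\qquad
\int_Q|R(w\1_Q)|^{p'}\sigma\le Cw(Q).
\]
\item The Hardy--Littlewood operator $M$ gives bounded maps $M(\cdot\,\sigma)\colon L^p(\sigma)\to L^p(w)$ and $M(\cdot\,w)\colon L^{p'}(w)\to L^{p'}(\sigma)$.
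\item Every Calder\'on--Zygmund operator $T$ gives a bounded map $T(\cdot\,\sigma)\colon L^p(\sigma)\to L^p(w)$.
\end{enumerate}
\end{theo}

For $n=1$ and $p=2$, the problem was solved for general measures by Lacey, Sawyer, Shen and Uriarte-Tuero \cite{LSSU,La} and Hyt\"onen \cite{Hy}. In higher dimensions, the testing theorems known to us carry side conditions: energy conditions \cite{SSU1}, uniformly full dimension \cite{LW}, doubling \cite{ASU}, or support on a curve \cite{SSU2}. For $p\ne2$, the scalar testing theorem for an individual Riesz transform is false even for doubling weights \cite{ALSU}. Definable weights need not be doubling. They may vanish on open sets, and within one family they may concentrate on singular varieties of any dimension.

The implication (3) $\Rightarrow$ (4) was conjectured for all weights by Muckenhoupt and Wheeden, together with a weak type version and an endpoint version; see \cite{CMP}. All three conjectures are false \cite{RS,CRV,RT,CS}, and (1) does not imply (3) in general \cite{RS}. We prove the three conjectures under the sole assumption that $w$ is definable (Theorem~\ref{thm.MW}). Under the same assumption we characterize the weak type inequality for $R$ (Theorem~\ref{thm.Riesz}). Here $\sigma$ is arbitrary. We make no claim about pairs in which both weights are arbitrary; as far as we know, that problem remains open for $n\ge2$.

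We start from the splitting into a local and a global part which Stein \cite{St} and Soria and Weiss \cite{SW} used for weights that are essentially constant on dyadic annuli. The origin is replaced by a singular hypersurface $Z$, supplied by a gradient estimate of Halupczok and Yin \cite{HY}. Two further ingredients carry the proof. The first is a Carleson estimate for the scales at which a weight looks more than $(n-1)$-dimensional near $Z$. The second replaces the energy conditions. It bounds the number of scales at which the Riesz transform of a weight can be small, by following the Riesz potential along a definable curve. That device is modelled on Kurdyka's proof of the o-minimal \L ojasiewicz inequality \cite{Ku}.

Section~\ref{sect.cond} contains the precise statements and an overview of the argument. The ingredients are established in Section~\ref{sect.ingred} and assembled in Section~\ref{sect.proof}.

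\section{Two-weight conditions}\label{sect.cond}

\subsection{Basic notation}

\begin{notn}[Structures]
We fix a polynomially bounded o-minimal expansion $\mathcal R$ of the real field. \emph{Definable} means definable in $\mathcal R$ with parameters. The expansion $\mathcal R_{\exp}$ of $\mathcal R$ by the exponential function is again o-minimal \cite{Sp}. We use cell decomposition, monotonicity and definable choice as in \cite{vdD}.
\end{notn}

\begin{notn}[Weights]
A \emph{weight} is a non-negative locally integrable function $\mu$ on $\R^n$. We write $\mu(E)=\int_E\mu$ and $\|\mu\|=\mu(\R^n)$. Balls are open, and cubes have sides parallel to the axes. We write $M$ for the uncentered maximal operator over balls, and
\[
M_wg(x)=\sup_{r>0}\frac1{w(B(x,r))}\int_{B(x,r)}|g|\,w
\]
for the centered one with respect to $w$, where balls of mass zero are omitted. By the Besicovitch covering theorem, $M_w$ is bounded on $L^q(w)$ for $q>1$, with a bound independent of $w$.
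\end{notn}

\subsection{Operators and testing constants}

\begin{defn}[Admissible operators]
Let $1\le p<\infty$. An operator $T$ on bounded, compactly supported functions is \emph{$p$-admissible} if
\begin{itemize}
\item $|T(f+g)|\le|Tf|+|Tg|$;
\item $|Tf(x)|\le\int|f(y)|\,|x-y|^{-n}dy$ for almost every $x$ outside the support of $f$;
\item $\|Tf\|_{L^p}\le\|f\|_{L^p}$ if $p>1$, and $\|Tf\|_{L^{1,\infty}}\le\|f\|_{L^1}$ if $p=1$.
\end{itemize}
\end{defn}

Up to a constant factor, Calder\'on--Zygmund operators and their maximal truncations are $p$-admissible for every $p$. For $p>1$, so are homogeneous singular integrals with bounded rough kernels, and the Carleson operator.

\begin{notn}[Constants of a pair]
Let $1<p<\infty$, and let $\sigma,w$ be weights. We set
\[
\fA=\sup_{B\text{ ball}}\frac{\sigma(B)^{1/p'}w(B)^{1/p}}{|B|},\qquad
\fT=\sup_{Q\text{ cube}}\frac{\|\1_QR(\sigma\1_Q)\|_{L^p(w)}}{\sigma(Q)^{1/p}}.
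\]
The \emph{$A_p$ condition} is $\fA<\infty$. Let $\fM$ be the norm of $M(\cdot\,\sigma)\colon L^p(\sigma)\to L^p(w)$. Let $\fN$ and $\fW$ be the norms of $R(\cdot\,\sigma)$ from $L^p(\sigma)$ to $L^p(w)$ and to $L^{p,\infty}(w)$, respectively. A star, as in $\fT^*$ and $\fM^*$, means that $(\sigma,w,p)$ is replaced by $(w,\sigma,p')$. Inequalities for $T(f\sigma)$ are always understood for the dense class of $f$ such that $f\sigma$ is bounded and compactly supported.
\end{notn}

Testing $M$ on balls gives $\fA\le\min(\fM,\fM^*)$, and Lebesgue's differentiation theorem gives $\sigma^{p-1}w\le\fA^p$ almost everywhere. We need three classical inequalities, valid for all weights and due to Muckenhoupt \cite{Mu}, Fefferman and Stein \cite{FS}, and Sawyer \cite{Sa}, respectively:
\begin{align}
\|M(f\sigma)\|_{L^{p,\infty}(w)}&\le C\fA\,\|f\|_{L^p(\sigma)},\label{eq.Muck}\\
\|Mf\|_{L^{1,\infty}(w)}&\le C\int|f|\,Mw,\label{eq.FS}\\
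\fM^*&\le C\sup_Q w(Q)^{-1/p'}\|\1_QM(w\1_Q)\|_{L^{p'}(\sigma)}.\label{eq.Saw}
\end{align}

\subsection{Uniform families of weights}

\begin{defn}[Families]
A \emph{definable family} is a definable function $\mathbf w\colon\Theta\times\R^n\to[0,\infty)$. Its \emph{members} are those functions $\mathbf w(\theta,\cdot)$ which are locally integrable.
\end{defn}

The semialgebraic weights of bounded complexity are the members of one definable family. By \cite{Mi}, so are the weights $\1_E\prod_i|P_i|^{a_i}$ with fixed real exponents $a_i$, polynomials $P_i$ of bounded degree, and semialgebraic sets $E$ of bounded complexity. If $w$ runs through a definable family, so does $w\1_Q$.

From now on, the constants $C,c>0$ and those implicit in $\approx$ depend only on $n$, on the exponents and on the definable families involved, unless other parameters are named. In particular, they do not depend on the coefficients of a semialgebraic weight.

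\begin{thm}[Muckenhoupt--Wheeden inequalities]\label{thm.MW}
Let $w$ be a member of a definable family, let $\sigma$ be any weight, and let $1<p<\infty$. Then
\begin{align}
\|T(f\sigma)\|_{L^p(w)}&\le C(\fM+\fM^*)\|f\|_{L^p(\sigma)}&&\text{for $p$-admissible $T$,}\label{eq.MW1}\\
\|T(f\sigma)\|_{L^{p,\infty}(w)}&\le C\,\fM^*\|f\|_{L^p(\sigma)}&&\text{for $p$-admissible $T$,}\label{eq.MW2}\\
\|Tf\|_{L^{1,\infty}(w)}&\le C\int|f|\,Mw&&\text{for $1$-admissible $T$.}\label{eq.MW3}
\end{align}
\end{thm}

\begin{thm}[Riesz transform]\label{thm.Riesz}
Let $1<p<\infty$, and let $w$ be a member of a definable family.
\begin{enumerate}
\item For every weight $\sigma$, we have $\ \fW\approx\fA+\fT^*\approx\fM^*$.
\item If $\sigma$ is also a member of a definable family, then $\ \fN\approx\fA+\fT+\fT^*\approx\fM+\fM^*$.
\end{enumerate}
\end{thm}

Theorem~\ref{main} follows from Theorem~\ref{thm.Riesz}~(2) and \eqref{eq.MW1}.

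\begin{exam}
The $A_p$ condition alone is not enough, even for semialgebraic weights. Take $p=2$, $\sigma=\1_{\{|x_n|<1\}}$ and $w=|x_n|$; then $\fA<\infty$. For $Q=[-r,r]^n$, we have $M(\sigma\1_Q)\ge c/|x_n|$ on $Q\cap\{|x_n|\ge1\}$. Hence $\int_QM(\sigma\1_Q)^2w\ge c\,\sigma(Q)\log r$. Thus $\fM=\infty$, and \eqref{eq.main} fails.
\end{exam}

\subsection{Overview of the main proof}

A definable weight is essentially constant on every ball that is far from a certain hypersurface $Z$. On such balls the unweighted theory applies. What remains of an admissible operator is dominated by the positive operator with kernel $(|x-y|+\dist(x,Z))^{-n}$. This is a sum of averages over all scales larger than $\dist(x,Z)$.

Fix a point and watch how the mass of a ball around it grows with the radius. By o-minimality, the scales fall into boundedly many runs of two kinds. In the first kind, the mass grows more slowly than $r^{n-1/2}$. The averages of the weight then decay geometrically, and the maximal function controls their sum. In the second kind, the mass grows at least that fast. As $Z$ has dimension at most $n-1$, only a small part of the mass can stay near $Z$ throughout a long run of this kind (Proposition~\ref{prop.Carleson}). This dichotomy yields Theorem~\ref{thm.MW}.

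For Theorem~\ref{thm.Riesz}, we must also bound $M\mu$ in terms of $R\mu$. The difficulty is that the other weight may live exactly where $R\mu$ vanishes. Suppose that points at which $R\mu$ is small occur at many consecutive scales around a point $y$. They can then be arranged along a definable curve of controlled length. The potential of $\mu$, whose gradient is $-R\mu$, hardly changes along this curve. If $\mu$ looks at most $(n-1)$-dimensional at those scales, however, the potential must grow as the curve approaches $y$. So the scales in question are again covered by the Carleson estimate (Proposition~\ref{prop.critical}).

\section{Ingredients to the main proof}\label{sect.ingred}

Throughout this section, $\mu$ is a member of a fixed definable family.

\subsection{Regularity off a hypersurface}

\begin{lem}\label{lem.Z}
There is a non-empty closed set $Z\subseteq\R^n$ of dimension less than $n$, definable uniformly in $\mu$, such that the following hold for $d(x)=\dist(x,Z)$.
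\begin{enumerate}
\item Outside $Z$, the function $\mu$ is $C^1$ and $|\nabla\mu|\le C\mu/d$.
\item If $x\notin Z$ and $|y-x|\le d(x)/2$, then $\mu(y)\approx\mu(x)$.
\item For $0<r\le\rho$, an $r$-separated subset of $\{d\le r\}$ has at most $C(\rho/r)^{n-1}$ points in any ball of radius $\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
The inequality in (1), with a constant that is uniform in the family, is \cite[Corollary~2.2.2 and Remark~2.2.3]{HY}. It stays true if $Z$ is enlarged. So we may add the origin and the locus where $\mu$ is not $C^1$, and take the closure. Part (2) follows from (1) by Gr\"onwall's inequality on a segment. Part (3) is the standard entropy bound for a definable family of sets of dimension at most $n-1$; see \cite[Chapter~5]{YC}.
\end{proof}

\begin{notn}
We fix such a set $Z$; it has measure zero. For $x\notin Z$ in the second formula, we put
\[
A(x,r)=\frac{\mu(B(x,r))}{r^n},\qquad
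Pf(x)=\int\frac{f(y)\,dy}{(|x-y|+d(x))^n}.
\]
\end{notn}

The kernel of $P$ is symmetric up to a factor $2^n$, because $d$ is $1$-Lipschitz. For $f\ge0$ and $x\notin Z$, summing a geometric series gives the first of the following relations, and Lemma~\ref{lem.Z}~(2) gives the second:
\begin{gather}
Pf(x)\approx\sum_{2^k\ge d(x)}2^{-kn}\int_{B(x,2^k)}f,\label{eq.P}\\
\mu(x)+M\mu(x)\le C\sup_{2^k\ge d(x)}A(x,2^k)\le CP\mu(x).\label{eq.MP}
\end{gather}

\subsection{Approximate integration}

Integrals of definable functions are usually not definable. For subanalytic functions, they are definable in $\R_{\mathrm{an},\exp}$ by Comte, Lion and Rolin \cite{CLR}. Their method of integrating one prepared variable at a time gives an approximate statement in our generality.

We use the preparation theorem of van den Dries and Speissegger \cite{DS}. It says that for finitely many definable functions $f_l(\theta,y)$ with $y\in\R$, and for $\eta>0$, the domain can be split into finitely many definable pieces on each of which
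\[
f_l=a_l(\theta)\,|y-\vartheta(\theta)|^{\gamma_l}\,u_l(\theta,y),\qquad |u_l-1|<\eta.
\]
Here $\vartheta$, the $a_l$ and the power functions $t\mapsto t^{\gamma_l}$ are definable.

\begin{lem}\label{lem.int}
Let $F\ge0$ be definable on $\Theta\times\R^n$, and let $\eps>0$. There is an $\mathcal R_{\exp}$-definable function $I$ on $\Theta$ such that $e^{-\eps}I(\theta)\le\int F(\theta,x)\,dx\le e^{\eps}I(\theta)$ whenever the integral is finite.
\end{lem}

\begin{proof}
Call a function \emph{logarithmic} if it is a finite sum of terms $g\prod_{l=1}^r\log h_l$, with $g\ge0$ and $h_l\ge2$ definable. This class is closed under sums, products and definitions by cases. By Tonelli's theorem and induction, it suffices to approximate the integral of one such term over one variable $y$ by a logarithmic function.

Prepare $g$ and the $h_l$ with a small $\eta$, and refine the pieces to cells. On a cell whose fibers are intervals, $t=|y-\vartheta|$ ranges over $(\alpha,\beta)$, where $0\le\alpha<\beta\le\infty$ are definable in $\theta$. Substitute $s=\log t$. Up to a relative error $O(\eta)$, the integral over the fiber becomes
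\[
a(\theta)\int_{\log\alpha}^{\log\beta}\phi(s)\,ds,\qquad
\phi(s)=e^{\gamma s}\prod_lL_l(s),\qquad L_l(s)=\log a_l(\theta)+\gamma_ls\ge\tfrac12.
\]
We may assume that $a(\theta)>0$ and that this integral is finite. On the interval of integration, $L_l(s)\le(1+2|\gamma_l||s-s'|)L_l(s')$.

Suppose that $\gamma>0$. Then $\beta<\infty$. For a large constant $D$, replacing $\alpha$ by $\max(\alpha,e^{-D}\beta)$ causes a relative error at most $\eta$. After this replacement, the interval has length at most $D$, and $|\phi'|\le C\phi$ on it. The case $\gamma<0$ is symmetric. If $\gamma=0$, the interval is bounded and $\phi$ is a non-negative polynomial of degree at most $r$. In each case, after rescaling the interval to $[0,1]$, we have $\|\phi'\|_\infty\le C_D\int\phi$.

Consequently, for a fixed large integer $J$, the integral of $\phi$ is equal up to a relative error $\eta$ to
\[
\log(\beta/\alpha)\cdot\frac1J\sum_{i=1}^J t_i^{\gamma}\prod_l\log(a_lt_i^{\gamma_l}),
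\qquad t_i=\alpha^{1-i/J}\beta^{i/J}.
\]
The factors $\log h$ with $h=a_lt_i^{\gamma_l}\ge e^{1/2}$ are logarithmic, since $\log h=\frac12\log h^2$. The first factor is logarithmic where $\beta/\alpha\ge2$. Elsewhere it is approximated with arbitrarily small relative error by a polynomial in $\beta/\alpha$, because $(\log t)/(t-1)$ is continuous and positive on $[1,2]$.
\end{proof}

\begin{notn}
By Lemma~\ref{lem.int}, we can fix a function $m$, $\mathcal R_{\exp}$-definable uniformly in $\mu$, with
\[
\mu(B(y,r))\le m(y,r)\le2\mu(B(y,r)).
\]
We abbreviate $m_k(y)=m(y,2^k)$.
\end{notn}

\begin{cor}\label{cor.R}
Suppose that $\|\mu\|<\infty$, and let $\eta>0$. There are functions $\tilde P$ and $\tilde R$ on $\R^n\setminus Z$, $\mathcal R_{\exp}$-definable uniformly in $\mu$, with $P\mu\le\tilde P\le2P\mu$ and $|\tilde R-R\mu|\le\eta P\mu$.
\end{cor}

\begin{proof}
The first assertion is a case of Lemma~\ref{lem.int}. For the second, write
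\[
R\mu(x)=\int\frac{x-y}{|x-y|^{n+1}}\bigl(\mu(y)-\mu(x)\1_{\{|x-y|<d(x)/2\}}\bigr)\,dy.
\]
By Lemma~\ref{lem.Z} and \eqref{eq.MP}, the absolute value of the integrand has integral at most $CP\mu(x)$. Apply Lemma~\ref{lem.int} to the positive and negative parts of each component.
\end{proof}

\subsection{Spreading scales}

\begin{defn}[Spreading scales]
Let $U\subseteq\R^n$ be open, not necessarily definable, and let $\beta\in\R$. Put
\[
S_\beta^U(y)=\{k\in\Z:\ d(y)\le2^k\le\dist(y,\R^n\setminus U),\ \ m_{k+1}(y)\ge2^\beta m_k(y)\}.
\]
For $L\ge0$, let $E_k^L$ be the set of $y$ with $\{k,\dots,k+L\}\subseteq S_\beta^U(y)$, and let $F_k^L$ be its open $2^k$-neighborhood. These two sets depend on $\beta$ and $U$ as well. For $U=\R^n$ the upper restriction on $k$ is void, and we write $S_\beta(y)$.
\end{defn}

The sets $\{r:m(y,2r)\ge\lambda m(y,r)\}$ form an $\mathcal R_{\exp}$-definable family, with parameters $\mu,y,\lambda$. Hence there is an $N$, depending only on the family of weights, such that
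\begin{equation}\label{eq.N}
S_\beta^U(y)\text{ is a union of at most $N$ intervals of integers.}
\end{equation}

\begin{lem}\label{lem.step}
Let $n-1<\beta\le n$ and $L\ge3$, and set $\beta'=\beta-\frac{2n+2}{L-1}$.
\begin{enumerate}
\item If $z\in F_k^L$, then $S_{\beta'}^U(z)$ meets $\{k+1,\dots,k+L-1\}$. In particular,
\[
\textstyle\sum_k\1_{F_k^L}\le L\,\#S_{\beta'}^U.
\]
\item For $j\ge1$, we have $\mu(F_k^{j+L})\le C2^{-j(\beta-n+1)}\mu(F_{k+j}^L)$, with $C$ independent of $\beta,j,L,U$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose $y\in E_k^L$ with $|z-y|<2^k$. Then $d(z)\le2^{k+1}$ and $\dist(z,\R^n\setminus U)\ge2^{k+L-1}$. Comparing balls around $y$ and $z$, we get
\[
m_{k+L}(z)\ge\tfrac12m_{k+L-1}(y)\ge\tfrac122^{\beta(L-3)}m_{k+2}(y)
\ge\tfrac142^{\beta(L-3)}m_{k+1}(z)\ge2^{\beta'(L-1)}m_{k+1}(z).
\]
So $m_{l+1}(z)\ge2^{\beta'}m_l(z)$ for at least one $l$ in the given range.

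(2) Let $(y_a)$ be a maximal $2^k$-separated subset of $E_k^{j+L}$. The balls $B(y_a,2^{k+1})$ cover $F_k^{j+L}$, and
\[
\mu(B(y_a,2^{k+1}))\le2^{-\beta(j-1)}m_{k+j}(y_a)\le2^{n+1}2^{-\beta j}\mu(B(y_a,2^{k+j})).
\]
Since $y_a\in E_{k+j}^L$, the balls on the right lie in $F_{k+j}^L$. Since $d(y_a)\le2^k$, Lemma~\ref{lem.Z}~(3) shows that no point is in more than $C2^{j(n-1)}$ of them. Now sum over $a$.
\end{proof}

\begin{prop}[Carleson estimate]\label{prop.Carleson}
Let $n-1<\beta\le n$ and $\mu(U)<\infty$. Fix $L_0\ge3$ with $\beta-\frac{2n+2}{L_0-1}>n-1$. With constants that may depend on $\beta$ and $L_0$, but not on $U$, we have
\begin{align}
\sum_k\mu(F_k^L)&\le Ce^{-cL}\mu(U)&&\text{for }L\ge L_0,\label{eq.tail}\\
\int(\#S_\beta^U)^q\,\mu&\le C_q\,\mu(U)&&\text{for }1\le q<\infty.\label{eq.moment}
\end{align}
\end{prop}

\begin{proof}
We first prove \eqref{eq.moment} for $q=1$. For the moment, intersect all sets $S_\gamma^U(y)$ with a fixed interval $[-K,K]$. This affects neither \eqref{eq.N} nor the proof of Lemma~\ref{lem.step}. Put $\tau(\gamma)=\int\#S_\gamma^U\,\mu$. The integrand vanishes outside $U$, so $\tau(\gamma)\le(2K+1)\mu(U)$.

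By \eqref{eq.N}, we have $\#S_\beta^U\le N(j+L)\1_U+\sum_k\1_{E_k^{j+L}}$. Thus Lemma~\ref{lem.step} yields
\begin{equation}\label{eq.iter}
\tau(\beta)\le N(j+L)\mu(U)+CL\,2^{-j(\beta-n+1)}\,\tau\Bigl(\beta-\frac{2n+2}{L-1}\Bigr).
\end{equation}
We iterate this inequality. Let $\delta=(\beta-n+1)/2$ and $\ell_i=2^ib+1$. Define $\beta_0=\beta$ and $\beta_{i+1}=\beta_i-(2n+2)/(\ell_i-1)$. For a large integer $b$, all $\beta_i$ are at least $n-1+\delta$. Next, choose $j_0$ so large that $C\ell_i2^{-\delta j_0(i+1)}\le\frac14$ for all $i\ge0$. Applying \eqref{eq.iter} to $\beta_i$, with $L=\ell_i$ and $j=j_0(i+1)$, gives
\[
\tau(\beta_i)\le C'2^i\mu(U)+\tfrac14\tau(\beta_{i+1}).
\]
The numbers $\tau(\beta_i)$ are bounded, so $\tau(\beta)\le2C'\mu(U)$. The constant does not depend on $K$, and we let $K\to\infty$.

Lemma~\ref{lem.step}~(1) and the case $q=1$, applied to $\beta-\frac{2n+2}{L_0-1}$, now give \eqref{eq.tail} for $L=L_0$. Lemma~\ref{lem.step}~(2) with $j=L-L_0$ gives it for $L>L_0$. Finally, if $\#S_\beta^U(y)>NL$, then $y\in E_k^L$ for some $k$, by \eqref{eq.N}. So \eqref{eq.tail} shows that $\#S_\beta^U$ has exponential tails, and \eqref{eq.moment} follows for all $q$.
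\end{proof}

\subsection{Critical scales}

In this subsection, the members of the family have compact support, and $\mu$ is not almost everywhere zero.

\begin{defn}[Critical scales]
A radius $r>0$ is \emph{$(\Lambda,\eps)$-critical} at $y$ if there is a point $x\notin Z$ with
\begin{equation}\label{eq.crit}
|x-y|+d(x)\le r,\qquad P\mu(x)\le\Lambda A(y,r),\qquad|R\mu(x)|\le\eps A(y,r).
\end{equation}
\end{defn}

\begin{prop}[Counting critical scales]\label{prop.critical}
For every $\Lambda\ge1$, there are $\eps>0$ and $C_\Lambda$ such that
\[
\int\#\{k:2^k\text{ is $(\Lambda,\eps)$-critical at }y\}\,\mu(y)\,dy\le C_\Lambda\|\mu\|.
\]
\end{prop}

\begin{proof}
The constants $C_1,C_2$ below depend on neither $\Lambda$ nor $\eps$.

\medskip\noindent\textbf{Step 1: a definable curve.}
Apply Corollary~\ref{cor.R} with $\eta=\eps/\Lambda$, and consider the conditions
\[
x\notin Z,\quad|x-y|+d(x)\le r,\quad\tilde P(x)\le2\Lambda r^{-n}m(y,r),\quad|\tilde R(x)|\le2\eps r^{-n}m(y,r).
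\]
They are implied by \eqref{eq.crit}, and they imply \eqref{eq.crit} with $(4\Lambda,8\eps)$ in place of $(\Lambda,\eps)$. Use definable choice and monotonicity in $\mathcal R_{\exp}$. For each $y$, the $(\Lambda,\eps)$-critical radii are then covered by at most $N'$ points and open intervals, with the following property. On each of the intervals there is a $C^1$ curve $r\mapsto x(r)$ with monotone coordinates, such that $x(r)$ satisfies \eqref{eq.crit} for $(4\Lambda,8\eps)$. The number $N'$ does not depend on $\mu$ or $y$.

Suppose that $[2^l,2^{l+J}]$ lies in one of these intervals. Put
\[
r=2^{l+J},\qquad x_0=x(2^l),\qquad x_1=x(r),\qquad a_k=2^{k(1-n)}m_k(y).
\]
Note that $a_{l+J}>0$, since $P\mu(x_1)>0$. Consider the potential
\[
u(x)=\int\kappa(|x-z|)\,\mu(z)\,dz,\qquad\kappa(t)=\int_t^1s^{-n}\,ds.
\]
Outside $Z$, the function $\mu$ is $C^1$. Hence $u$ is $C^1$ there, and $\nabla u=-R\mu$.

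\medskip\noindent\textbf{Step 2: an upper bound for $u(x_0)-u(x_1)$.}
For parameters in $[2^{k-1},2^k]$, the curve stays within distance $2^k$ of $y$. Its coordinates are monotone, so this arc has length at most $n2^{k+1}$. On the arc, $|\nabla u|\le8\eps\,2^nA(y,2^k)$. Therefore
\begin{equation}\label{eq.upper}
u(x_0)-u(x_1)\le C_1\eps\sum_{k=l}^{l+J}a_k.
\end{equation}

\noindent\textbf{Step 3: a lower bound.}
Write
\[
u(x)=\int_0^{4r}A(x,s)\,ds+v(x),\qquad v(x)=\int\kappa\bigl(\max(|x-z|,4r)\bigr)\mu(z)\,dz.
\]
For $l\le k\le l+J$ and $2^{k+1}\le s\le2^{k+2}$, the ball $B(x_0,s)$ contains $B(y,2^k)$. Hence
\[
\int_0^{4r}A(x_0,s)\,ds\ge4^{-n}\sum_{k=l}^{l+J}a_k.
\]
By \eqref{eq.MP}, we have $\int_0^{4r}A(x_1,s)\,ds\le CrP\mu(x_1)$. Moreover, $|x_0-x_1|\le2r$ and $d(x_1)\le r$. So on the segment from $x_0$ to $x_1$,
\[
|\nabla v(x)|\le\int\max(|x-z|,4r)^{-n}\mu(z)\,dz\le CP\mu(x_1).
\]
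Since $rP\mu(x_1)\le4\Lambda a_{l+J}$, these estimates give
\begin{equation}\label{eq.lower}
u(x_0)-u(x_1)\ge4^{-n}\sum_{k=l}^{l+J}a_k-C_2\Lambda a_{l+J}.
\end{equation}

\noindent\textbf{Step 4: conclusion.}
Choose $\eps=4^{-n}/(2C_1)$, an integer $J\ge4^{n+1}C_2\Lambda$, and $\beta=n-1+1/J$. By \eqref{eq.upper} and \eqref{eq.lower},
\[
\sum_{k=l}^{l+J}a_k\le\frac J2\,a_{l+J}.
\]
If $a_{k+1}<2^{1/J}a_k$ held for all $l\le k<l+J$, then every term on the left would be at least $a_{l+J}/2$. This is impossible. So $m_{k+1}(y)\ge2^\beta m_k(y)$ for some such $k$. Also $d(y)\le2^k$, by the first condition in \eqref{eq.crit}. Hence $k\in S_\beta(y)$.

Thus any $J+1$ consecutive dyadic radii in one of the intervals from Step~1 include a spreading scale. The number of critical dyadic radii at $y$ is therefore at most $(J+1)(\#S_\beta(y)+N')$. Integrate, and apply \eqref{eq.moment} with $U=\R^n$.
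\end{proof}

\section{The main proof}\label{sect.proof}

In this section, $S$, $E_k^L$ and $F_k^L$ refer to $\beta=n-\frac12$ and $U=\R^n$. We fix $L_0=8n+9$, so that Lemma~\ref{lem.step} with $L=L_0$ has $\beta'=n-\frac34$. If $k_0,\dots,k-1\notin S(x)$ and $2^{k_0}\ge d(x)$, then by the definition of $S$,
\begin{equation}\label{eq.geom}
2^{-kn}m_k(x)\le2^{-(k-k_0)/2}\,2^{-k_0n}m_{k_0}(x).
\end{equation}

\subsection{Splitting the positive operator}

Here and in the next subsection, we apply Section~\ref{sect.ingred} to $\mu=w$.

\begin{prop}\label{prop.P}
For every bounded, compactly supported $f\ge0$, there is a function $Vf\ge0$ such that for all bounded $g\ge0$,
\begin{equation}\label{eq.split}
\int Pf\cdot g\,w\le C\int f\cdot M(wM_wg)+C\int Vf\cdot g\,w.
\end{equation}
It satisfies
\begin{equation}\label{eq.V}
\|Vf\|_{L^p(w)}\le C\|Mf\|_{L^p(w)}\quad(p>1),\qquad
\|Vf\|_{L^{p,\infty}(w)}\le C\|Mf\|_{L^{p,\infty}(w)}\quad(p\ge1).
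\end{equation}
\end{prop}

\begin{proof}[Proof of \eqref{eq.split}]
By the symmetry of the kernel and \eqref{eq.P}, the left hand side is at most
\[
C\int f(x)\sum_{2^k\ge d(x)}b_k(x)\,dx,\qquad b_k(x)=2^{-kn}\int_{B(x,2^k)}gw.
\]
For $x\notin Z$, we divide the scales $k$ into three classes.

(a) \emph{Scales with $x\in E_k^{L_0}$.} By Fubini's theorem, their total contribution is at most $C\int Vf\cdot gw$, where
\[
Vf(y)=\sum_k\1_{F_k^{L_0}}(y)\,2^{-kn}\int_{B(y,2^k)}f.
\]

(b) \emph{Scales with $k,k+1\notin S(x)$.} They form at most $N+1$ intervals, each bounded below. Let $k$ lie in such an interval, with least element $k_0$. Then $m_{k_0}(x)>0$ and $m_{k+2}(x)\le4^nm_k(x)$. For $y\in B(x,2^{k_0})$, we have $B(x,2^k)\subseteq B(y,2^{k+1})\subseteq B(x,2^{k+2})$. So \eqref{eq.geom} gives
\[
b_k(x)\le4^n2^{-kn}m_k(x)\,M_wg(y)\le4^n2^{-(k-k_0)/2}\,2^{-k_0n}m_{k_0}(x)\,M_wg(y).
\]
Averaging over $y\in B(x,2^{k_0})$ with respect to $w$, we obtain
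\[
b_k(x)\le C2^{-(k-k_0)/2}M(wM_wg)(x).
\]
Hence the scales in this class contribute at most $CM(wM_wg)(x)$ to the sum.

(c) \emph{All other scales.} By \eqref{eq.N}, there are at most $N(L_0+1)$ of them. Since $g\le M_wg$ almost everywhere with respect to $w$, each satisfies $b_k(x)\le CM(wM_wg)(x)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq.V}]
The argument is a variant of the Coifman--Fefferman inequality \cite{CF}, with Proposition~\ref{prop.Carleson} in the role of the $A_\infty$ condition. Let $n_j(y)$ be the number of $k$ such that
\[
y\in F_k^{L_0}\qquad\text{and}\qquad2^j<2^{-kn}\int_{B(y,2^k)}f\le2^{j+1}.
\]
Then $Vf\le2\sum_j2^jn_j$. For a suitable $c>0$, the bounded open set $U_j=\{Mf>c2^j\}$ contains $B(y,2^{k+L_0})$ for every such $k$. So the scale provided by Lemma~\ref{lem.step}~(1) belongs to $S_{\beta'}^{U_j}(y)$. It follows that $n_j\le L_0\,\#S_{\beta'}^{U_j}$. In particular, $n_j$ vanishes outside $U_j$, and \eqref{eq.moment} gives
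\begin{equation}\label{eq.nj}
\int n_j^{2p}\,w\le Cw(U_j).
\end{equation}

Let $p>1$. On $U_i\setminus U_{i+1}$, H\"older's inequality gives $(Vf)^p\le C\sum_{j\le i}2^{jp}2^{(i-j)p/4}n_j^p$. Put $t_j=(2^{jp}w(U_j))^{1/2}$. By \eqref{eq.nj} and the Cauchy--Schwarz inequality,
\[
\int(Vf)^pw\le C\sum_{j\le i}2^{jp}2^{(i-j)p/4}w(U_j)^{1/2}w(U_i)^{1/2}
=C\sum_{j\le i}2^{-(i-j)p/4}t_jt_i\le C\sum_jt_j^2.
\]
The last sum is at most $C\int(Mf)^pw$.

Now let $p\ge1$ and $D=\|Mf\|_{L^{p,\infty}(w)}$, so that $w(U_j)\le C(D/2^j)^p$. Outside $U_i$, we have $Vf\le2\sum_{j<i}2^jn_j$. By \eqref{eq.nj}, this sum has norm at most $C(2^iD)^{1/2}$ in $L^{2p}(w)$. Chebyshev's inequality now gives $w(\{Vf>2^i\})\le C(D/2^i)^p$.
\end{proof}

\subsection{Proving the Muckenhoupt--Wheeden inequalities}

\begin{proof}[Proof of Theorem~\ref{thm.MW}]
Choose a maximal disjoint family of balls $B(x_a,d(x_a)/40)$ with $x_a\notin Z$. Since $d$ is $1$-Lipschitz, the balls $B_a=B(x_a,d(x_a)/8)$ cover $\R^n\setminus Z$, and the balls $B_a^*=B(x_a,d(x_a)/2)$ have bounded overlap. If $x\in B_a$ and $y\notin B_a^*$, then $|x-y|\ge d(x)/3$. Hence, for bounded and compactly supported $h$,
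\[
|Th|\le T_0h+CP|h|\quad\text{almost everywhere},\qquad T_0h=\sup_a\1_{B_a}|T(h\1_{B_a^*})|.
\]

\medskip\noindent\textbf{The local part.}
By Lemma~\ref{lem.Z}~(2), we have $w\approx w(x_a)$ on $B_a^*$. For $p>1$ and $h=f\sigma$, the unweighted bound for $T$ gives
\[
\int(T_0h)^pw\le C\sum_aw(x_a)\int_{B_a^*}|h|^p\le C\int|h|^pw\le C\fA^p\int|f|^p\sigma.
\]
For $p=1$, the same argument gives $\|T_0h\|_{L^{1,\infty}(w)}\le C\int|h|w\le C\int|h|Mw$. As $\fA\le\fM^*$, it remains to prove the three inequalities with $P$ in place of $T$, for $f\ge0$.

\medskip\noindent\textbf{The global part.}
For $p>1$, H\"older's inequality and the boundedness of $M_w$ give
\begin{equation}\label{eq.dual}
\int f\sigma\cdot M(wM_wg)\le C\,\fM^*\|f\|_{L^p(\sigma)}\|g\|_{L^{p'}(w)}.
\end{equation}
By \eqref{eq.V}, we also have $\|V(f\sigma)\|_{L^p(w)}\le C\fM\|f\|_{L^p(\sigma)}$. So \eqref{eq.MW1} follows from \eqref{eq.split} by duality.

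For the weak type bounds, let $h\ge0$ and $t>0$. Let $E$ be a bounded measurable subset of $\{Ph>t,\ Vh\le ct\}$. If $c$ is small, then \eqref{eq.split} with $g=\1_E$ gives
\[
t\,w(E)\le C\int h\cdot M(wM_w\1_E).
\]
For $h=f\sigma$, \eqref{eq.dual} yields $t\,w(E)^{1/p}\le C\fM^*\|f\|_{L^p(\sigma)}$. The set $\{Vh>ct\}$ obeys the same bound, by \eqref{eq.V} and \eqref{eq.Muck}. This proves \eqref{eq.MW2}. For $h=f$, we use $M_w\1_E\le1$ and obtain $t\,w(E)\le C\int fMw$. The set $\{Vh>ct\}$ obeys the same bound, by \eqref{eq.V} and \eqref{eq.FS}. This proves \eqref{eq.MW3}.
\end{proof}

\subsection{Where the Riesz transform is small}

\begin{prop}\label{prop.small}
Let $\mu$ be a member of a definable family of compactly supported weights. There is a $c_0>0$, depending only on the family, with the following property. If $1<q<\infty$, and $\nu$ is any weight with $\mu(B)^{q-1}\nu(B)\le\fA^q|B|^q$ for all balls $B$, then
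\[
\int_{\{|R\mu|\le c_0M\mu\}}(M\mu)^q\,\nu\le C\fA^q\|\mu\|.
\]
\end{prop}

\begin{proof}
We may assume that $\|\mu\|>0$. Let $X$ be a measurable set, and let $X'$ be its open $2^k$-neighborhood. Fubini's theorem gives
\begin{equation}\label{eq.Ap}
\int_XA(x,2^k)^q\nu(x)\,dx
\le2^{-knq}\int_{X'}\mu(B(y,2^{k+1}))^{q-1}\nu(B(y,2^k))\,\mu(y)\,dy
\le C\fA^q\mu(X').
\end{equation}

\noindent\textbf{Step 1: the spreading scales.}
For $x\notin Z$, the set $S(x)$ is finite. Put
\[
G(x)=\sum_k\1_{E_k^{L_0}}(x)A(x,2^k)=\sum_{L\ge L_0}G_L(x),\qquad
G_L(x)=\sum_k\1_{E_k^L\setminus E_k^{L+1}}(x)A(x,2^k).
\]
By \eqref{eq.N}, the sum defining $G_L(x)$ has at most $N$ non-zero terms. So \eqref{eq.Ap} and \eqref{eq.tail} give
\[
\int G_L^q\,\nu\le CN^{q-1}\fA^q\sum_k\mu(F_k^L)\le Ce^{-cL}\fA^q\|\mu\|.
\]
Summing the norms, we get $\int G^q\nu\le C\fA^q\|\mu\|$. This takes care of the set $\{M\mu<G\}$.

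\medskip\noindent\textbf{Step 2: the other scales.}
We claim that outside $Z$,
\begin{equation}\label{eq.PG}
P\mu\le C(M\mu+G).
\end{equation}
Consider the sum \eqref{eq.P} for $f=\mu$. The scales outside $S(x)$ form at most $N+1$ intervals, and by \eqref{eq.geom}, each interval contributes at most $CM\mu(x)$. All but at most $NL_0$ of the scales in $S(x)$ occur in $G(x)$. This proves the claim.

\medskip\noindent\textbf{Step 3: the critical scales.}
Let $X$ be the set of $x\notin Z$ with $G(x)\le M\mu(x)$ and $|R\mu(x)|\le c_0M\mu(x)$. By \eqref{eq.MP}, for a suitable constant $C_3$ it is the union of the sets
\[
X_k=\{x\in X:\ d(x)\le2^k,\ \ M\mu(x)\le C_3A(x,2^k)\}.
\]
Suppose that $x\in X_k$ and $|y-x|<2^k$, and put $r=2^{k+1}$. Then $|x-y|+d(x)\le r$ and $M\mu(x)\le2^nC_3A(y,r)$. By \eqref{eq.PG}, we have $P\mu(x)\le\Lambda A(y,r)$, with $\Lambda\ge1$ independent of $c_0$.

Take $\eps$ from Proposition~\ref{prop.critical} for this $\Lambda$, and choose $c_0=\eps/(2^nC_3)$. Then $r$ is $(\Lambda,\eps)$-critical at $y$. By \eqref{eq.Ap} and Proposition~\ref{prop.critical},
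\[
\int_X(M\mu)^q\nu\le C\fA^q\sum_k\mu\bigl(\{y:2^{k+1}\text{ is $(\Lambda,\eps)$-critical at }y\}\bigr)\le C\fA^q\|\mu\|.\qedhere
\]
\end{proof}

\subsection{Proving the characterization}

The next lemma is the standard necessity statement. It does not use definability, and we include its proof for completeness.

\begin{lem}\label{lem.nec}
For all weights $\sigma$ and $w$, we have $\fA+\fT^*\le C\fW$.
\end{lem}

\begin{proof}
Let $I,J$ be cubes of side length $\ell$ with $4\sqrt n\,\ell\le\dist(I,J)\le C\ell$. The vectors $x-y$ with $x\in J$ and $y\in I$ lie in a narrow cone. So $|R(\sigma\1_E)|\ge c\,\sigma(E)/|I|$ on $J$, for every $E\subseteq I$. Exhausting $I$ by sets $E$ on which $\sigma$ is bounded, we get
\[
\sigma(I)^{1/p'}w(J)^{1/p}\le C\fW|I|.
\]
Given a cube $Q$, decompose $Q\times Q$, up to a null set, into the maximal products $I\times J$ of dyadic subcubes of equal side length $\ell$ with $\dist(I,J)\ge4\sqrt n\,\ell$. By maximality, $\dist(I,J)\le C\ell$. In each generation, every cube therefore has boundedly many partners. By H\"older's inequality,
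\[
\sigma(Q)w(Q)\le C\fW\sum_{I,J}|I|\,\sigma(I)^{1/p}w(J)^{1/p'}
\le C\fW\sum_{k\ge0}2^{-kn}|Q|\,\sigma(Q)^{1/p}w(Q)^{1/p'}.
\]
Hence $\fA\le C\fW$.

Next, let $E\subseteq Q$ be a set on which $w$ is bounded. For each component $R_i$ of $R$, antisymmetry gives
\[
\Bigl|\int f\sigma\,R_i(w\1_E)\Bigr|=\Bigl|\int_ER_i(f\sigma)\,w\Bigr|\le p'\,\fW\,\|f\|_{L^p(\sigma)}\,w(Q)^{1/p'}.
\]
Thus $\|R(w\1_E)\|_{L^{p'}(\sigma)}\le C\fW\,w(Q)^{1/p'}$. Let $E$ increase to $Q$. Then $R(w\1_E)\to R(w\1_Q)$ in measure, since $R$ is of weak type $(1,1)$. Fatou's lemma gives $\fT^*\le C\fW$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.Riesz}]
(1) Apply Proposition~\ref{prop.small} to the family of weights $\mu=w\1_Q$, with $\nu=\sigma$ and $q=p'$. This gives
\[
\int_QM(w\1_Q)^{p'}\sigma\le c_0^{-p'}\int_Q|R(w\1_Q)|^{p'}\sigma+C\fA^{p'}w(Q)\le C(\fT^*+\fA)^{p'}w(Q).
\]
By \eqref{eq.Saw}, we obtain $\fM^*\le C(\fA+\fT^*)$. Lemma~\ref{lem.nec} gives $\fA+\fT^*\le C\fW$, and \eqref{eq.MW2} gives $\fW\le C\fM^*$.

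(2) Applying (1) to $(\sigma,w,p)$ and to $(w,\sigma,p')$, we get
\[
\fM+\fM^*\approx\fA+\fT+\fT^*\approx\fW+\fW^*.
\]
By duality, $\fN^*\approx\fN$, so $\fW+\fW^*\le C\fN$. Finally, $\fN\le C(\fM+\fM^*)$ by \eqref{eq.MW1}.
\end{proof}

\end{document}
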